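\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}

\title[Toeplitz-composition $C^*$-algebras for inner functions]
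{Classification of Toeplitz-composition $C^*$-algebras for inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be an inner function of degree at least two, possibly infinite. We consider the $C^*$-algebra $\TC_\varphi$ generated by the shift and the composition operator $C_\varphi$ on the Hardy space, and its quotient $\OC_\varphi$ by the compact operators. We prove that $\OC_\varphi$ is simple exactly when the Julia set of $\varphi$ is the unit circle. We then classify both algebras up to isomorphism, whether or not $\OC_\varphi$ is simple. A complete invariant consists of the degree, the number of maximal arcs across which $\varphi$ continues analytically, and the orbit space of the Fatou set on the circle. We also determine the range of this invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disk $\D$, and let $\T=\partial\D$. An analytic self-map $\varphi$ of $\D$ defines a bounded operator $C_\varphi g=g\circ\varphi$ on $H^2$. Together with the Toeplitz operator $T_z$ it generates the Toeplitz-composition $C^*$-algebra $\TC_\varphi$. This algebra contains the compact operators $\cK$, and we put $\OC_\varphi=\TC_\varphi/\cK$.

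The first symbols to be treated were linear fractional. Kriete, MacCluer and Moorhouse \cite{KMM} computed $\OC_\varphi$ for certain non-automorphisms. Jury \cite{J} showed that for an automorphism it is a crossed product of $C(\T)$ by a cyclic group. Sarvestani and Amini \cite{SA} later replaced $T_z$ by other irreducible Toeplitz operators. In higher degree, Hamada and Watatani \cite{HW} treated finite Blaschke products fixing the origin, and identified $\OC_\varphi$ with an algebra of Kajiwara and Watatani \cite{KW}. Hamada then realized $\OC_R$ as a Cuntz-Pimsner algebra for every finite Blaschke product $R$ of degree at least two, and obtained the following result.

\begin{thm}[Hamada {\cite[Corollary 5.5, Theorem 5.7]{H}}]\label{thm:H}
For a finite Blaschke product $R$ of degree at least two, $\OC_R$ is simple if and only if the Julia set of $R$ is $\T$. Two such simple algebras are isomorphic if and only if the degrees agree.
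\end{thm}

This leaves out all inner functions of infinite degree, and it does not classify the non-simple algebras. For instance, consider
\[
R(z)=\frac{2z^2+1}{2+z^2},\qquad
\widetilde R(z)=\frac{(3+i)z^2+(1-i)}{(3-i)+(1+i)z^2},\qquad
S(z)=\exp\frac{z+1}{z-1}.
\]
The first two functions appear in \cite{H}. Their algebras are non-simple and have the same $K$-groups, and Theorem \ref{thm:H} does not decide whether they are isomorphic. It says nothing about $S$.

In this paper we remove both restrictions. Let $\varphi$ be a nonconstant inner function, with iterates $\varphi_n$. Its degree $d(\varphi)$ is understood to be $\infty$ unless $\varphi$ is a finite Blaschke product. Let $\Sigma_\varphi\subset\T$ be the closed set of points across which $\varphi$ has no analytic continuation, and let $k(\varphi)\in\{0,1,\dots,\infty\}$ be the number of components of $\T\setminus\Sigma_\varphi$. Let $F_\varphi$ be the set of points of $\T$ having a neighborhood in $\widehat\C$ to which all $\varphi_n$ extend meromorphically and on which they form a normal family. The Julia set is $J_\varphi=\T\setminus F_\varphi$. Finally, the \emph{orbit space} $\Lambda_\varphi$ is the topological quotient of $F_\varphi$ in which $x$ and $y$ are identified whenever $\varphi_m(x)=\varphi_n(y)$ for some $m,n\ge0$.

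We write $\Z^{(k)}$ for the free abelian group of rank $k$. We put $\Z_{d-1}=\Z/(d-1)\Z$ for finite $d$, and $\Z_{d-1}=\Z$ for $d=\infty$.

\begin{thm}\label{thm:A}
Let $\varphi$ be an inner function with $d=d(\varphi)\ge2$, and let $k=k(\varphi)$. Then $\OC_\varphi$ has a largest proper ideal, and the quotient by this ideal is a Kirchberg algebra satisfying the Universal Coefficient Theorem \textup{(UCT)}. The algebra $\OC_\varphi$ is simple if and only if $J_\varphi=\T$. In all cases
\[
(K_0(\OC_\varphi),\,[1],\,K_1(\OC_\varphi))\cong(\Z_{d-1}\oplus\Z^{(k)},\,(1,0),\,\Z).
\]
\end{thm}

\begin{thm}\label{thm:B}
For inner functions $\varphi$ and $\psi$ of degree at least two, the following are equivalent.
\begin{enumerate}
\item $\TC_\varphi\cong\TC_\psi$.
\item $\OC_\varphi\cong\OC_\psi$.
\item $d(\varphi)=d(\psi)$, $k(\varphi)=k(\psi)$, and $\Lambda_\varphi$ is homeomorphic to $\Lambda_\psi$.
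\end{enumerate}
\end{thm}

Theorem \ref{thm:H} is the case $d<\infty$, $\Lambda_\varphi=\emptyset$ of the statements about $\OC_\varphi$. Proposition \ref{prop:range} lists all values of the invariant. Each finite degree gives exactly three isomorphism classes, while infinite degree gives countably many.

As in \cite{H}, we use a Hilbert bimodule whose inner product is given by the Aleksandrov operator. The connection between this operator and $C_\varphi$ goes back to Jury, as explained in \cite{H}, and is related to the work of Courtney, Muhly and Schmidt \cite{CMS}. Bimodules of this kind were studied for general positive maps in \cite{IMV,Kw}. In infinite degree the bimodule has no finite basis, and $\varphi$ need not be continuous anywhere on $\T$. Bardadyn, Kwa\'sniewski and Lebedev \cite{BKL} proved uniqueness and simplicity theorems for transfer operators of countable-to-one continuous partial maps. Their measures are discrete, whereas an Aleksandrov-Clark measure can be continuous with full support. We therefore work with the measures directly, adapting the compression arguments of \cite{KW} and \cite[Section 4]{H}.

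For the classification we describe the largest ideal by a homeomorphism of a union of lines. We then compare extensions by the absorption theorem of Elliott and Kucerovsky \cite{EK}. This last step follows the approach to unital extensions of Gabe and Ruiz \cite{GR}. Their classification theorem concerns AF ideals, which do not cover our situation.

\section{Preliminaries}

\subsection{Composition operators and Aleksandrov-Clark measures}

From now on $\varphi$ is inner and $d(\varphi)\ge2$. We omit the subscript $\varphi$ when only one function is involved. We extend $\varphi$ by reflection to a meromorphic function on $\widehat\C\setminus\Sigma$. It restricts to an orientation-preserving local diffeomorphism $\T\setminus\Sigma\to\T$. The set $\Sigma$ is empty exactly when $d<\infty$.

We regard $A=C(\T)$ as an algebra of multiplication operators on $L^2=L^2(\T)$. Composition with the boundary function of $\varphi$ is a bounded operator $\Gamma$ on $L^2$. It restricts to $C_\varphi$ on $H^2$, and $\Gamma^n$ is composition with $\varphi_n$ \cite{Ry}.

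For $\alpha\in\T$, the Aleksandrov-Clark measure $\mu_\alpha$ is the nonzero positive measure on $\T$ determined by
\begin{equation}\label{eq:H}
\frac{\alpha+\varphi(z)}{\alpha-\varphi(z)}=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu_\alpha(\zeta)+ic_\alpha,\qquad c_\alpha\in\R .
\end{equation}
The Aleksandrov operator is $A_\varphi(a)(\alpha)=\int a\,d\mu_\alpha$. We write $\mu^{(n)}_\alpha$ for the measures of $\varphi_n$. We use the following standard facts \cite[Chapter 9]{CMR}.

\begin{enumerate}
\item[(A1)] The map $\alpha\mapsto\mu_\alpha$ is weak$^*$ continuous. By Aleksandrov's disintegration theorem, $\Gamma^*a\Gamma=A_\varphi(a)\in A$ for $a\in A$. Hence $A_{\varphi_n}=A_\varphi^n$.
\item[(A2)] We have $\mu_\alpha(\{\zeta\})>0$ if and only if $\varphi$ has nontangential limit $\alpha$ and a finite angular derivative at $\zeta$.
\item[(A3)] For every $\alpha$, the set of accumulation points of $\supp\mu_\alpha$ is $\Sigma$. On $\T\setminus\Sigma$ we have $\mu_\alpha=\sum_{\varphi(\zeta)=\alpha}|\varphi'(\zeta)|^{-1}\delta_\zeta$. No $\mu_\alpha$ is concentrated at one point.
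\end{enumerate}

Here (A3) follows by comparing the singularities of the two sides of \eqref{eq:H}. Its last assertion uses $d\ge2$.

\subsection{Cuntz-Pimsner algebras}

We follow \cite{Pi,K}. Let $Z$ be a Hilbert bimodule ($C^*$-correspondence) over $B$ with injective left action $\ell$, and put $B_0=\ell^{-1}(\cK(Z))$. The Toeplitz algebra $\cT_Z$ is generated by a universal representation of $B$ and $Z$. We regard both as subsets of $\cT_Z$, and define $\Psi:\cK(Z)\to\cT_Z$ by $\Psi(\theta_{\xi,\eta})=\xi\eta^*$. The map
\[
\ell_0:B_0\to\cT_Z,\qquad \ell_0(b)=b-\Psi(\ell(b)),
\]
is a homomorphism whose range is orthogonal to that of $\Psi\circ\ell$. The Cuntz-Pimsner algebra $\cO_Z$ is the quotient of $\cT_Z$ by the ideal generated by $\ell_0(B_0)$. A representation is called covariant if it factors through $\cO_Z$.

The algebra $B$ embeds in $\cO_Z$. If $B$ is commutative and $B,Z$ are separable, then $\cO_Z$ is separable and nuclear and satisfies the UCT \cite[Corollary 7.4, Proposition 8.8]{K}. The inclusion $B\to\cT_Z$ induces an isomorphism in $K$-theory, and so does $\ell_0$ as a map into the ideal it generates \cite[Section 8]{K}. Thus there is a cyclic exact sequence
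\begin{equation}\label{eq:six}
\cdots\to K_i(B_0)\xrightarrow{(\ell_0)_*}K_i(B)\to K_i(\cO_Z)\xrightarrow{\ \partial\ }K_{1-i}(B_0)\to\cdots .
\end{equation}

Let $Z^j\subset\cO_Z$ be the closed span of the products of $j$ elements of $Z$, with $Z^0=B$. The spaces $Z^iZ^{j*}$ span a dense $*$-subalgebra. Averaging over the gauge action gives a faithful conditional expectation $E$, which fixes $Z^iZ^{i*}$ and annihilates $Z^iZ^{j*}$ for $i\ne j$. Let $\mathcal C_p$ be the closed span of the spaces $Z^jZ^{j*}$ with $0\le j\le p$. The next lemma is implicit in \cite{Pi}.

\begin{lem}\label{lem:core}
For positive $T\in\mathcal C_p$ we have $\|T\|=\sup\{\|\xi^*T\xi\|:\xi\in Z^p,\ \|\xi\|<1\}$.
\end{lem}

\begin{proof}
It suffices to show that the $C^*$-algebra $\mathcal C_p$ acts faithfully on the Hilbert module $Z^p$. We use induction on $p$, the case $p=0$ being clear.

Let $T\ge0$ and $TZ^p=0$. For $\xi\in Z$, the element $\xi^*T\xi\in\mathcal C_{p-1}$ annihilates $Z^{p-1}$, so it is zero. Hence $TZ=0$. Write $T=b+S$, with $b\in B$ and $S$ in the closed span of the $Z^jZ^{j*}$, $1\le j\le p$. If $(e_\lambda)$ is an approximate unit of $\Psi(\cK(Z))$, then $Te_\lambda=0$ and $Se_\lambda\to S$. Thus $S=-\lim be_\lambda=\Psi(K)$ for some $K\in\cK(Z)$. Now $TZ=0$ means $\ell(b)=-K$, and covariance gives $b=-S$.
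\end{proof}

We shall twice use the elementary identity
\begin{equation}\label{eq:xy}
[1+xy]=[1+yx]\quad\text{in }K_1,
\end{equation}
which holds whenever $1+xy$ is invertible.

\subsection{Dynamics of inner functions}

Julia sets of inner functions were studied by Baker and Dom\'inguez \cite{BD} and by Bargmann \cite{Ba}. The next lemma collects known properties, with (2) phrased in terms of $A_\varphi$. We include proofs. Let $w_0\in\overline\D$ be the Denjoy-Wolff point, so that $\varphi_n\to w_0$ on $\D$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item We have $\Sigma\subset J$ and $J\ne\emptyset$. A point $\zeta\in\T\setminus\Sigma$ lies in $F$ if and only if $\varphi(\zeta)$ does. For $\alpha\in J$, each $\mu^{(n)}_\alpha$ is carried by $J$.
\item If $a\in A$ is positive and $a|_J\ne0$, then $A_\varphi^n(a)$ is invertible for some $n\ge1$.
\item The set $J$ has no isolated points.
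\item An open set $G\subset\T\setminus\Sigma$ which omits three points and satisfies $\varphi(G)\subset G$ is contained in $F$.
\item If $F\ne\emptyset$, then $w_0\in\T$ and $\varphi_n\to w_0$ locally uniformly on $\widehat\C\setminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $\Sigma\subset J$. If $\Sigma=\emptyset$, then $J$ is the Julia set of a rational map of degree at least two, so it is nonempty. The equivalence holds because $\varphi$ is conformal near each $\zeta\in\T\setminus\Sigma$. The last claim follows from (A3) applied to $\varphi_n$, since $F$ is forward invariant and misses $\Sigma_{\varphi_n}$.

(2) Choose an open arc $U$ which meets $J$ and on which $a>0$. If $U$ meets some $\Sigma_{\varphi_n}$, then (A3) gives $A_\varphi^n(a)>0$ everywhere. Otherwise each $\varphi_n$ is meromorphic on $\widehat\C\setminus(\T\setminus U)$, and it omits there the complement in $\T$ of the connected open set $U_n=\varphi_n(U)$.

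By (A1), (A3) and compactness, there is $\delta>0$ such that no $\mu_\alpha$ is carried by a closed arc of length at most $\delta$. If every $\T\setminus U_n$ had length greater than $\delta$, then suitable rotations of the $\varphi_n$ would omit a fixed arc. Montel's theorem would then give $U\subset F$, a contradiction. So for some $n$ we have $\mu_\alpha(U_n)>0$ for all $\alpha$. Since $A_\varphi^n(a)>0$ on $U_n$, it follows that $A_\varphi^{n+1}(a)>0$ everywhere.

(3) Suppose that $\zeta$ is isolated in $J$. Apply (2) to a positive function whose restriction to $J$ is the indicator of $\zeta$. By (1), there is $n$ with $\mu_\alpha^{(n)}(\{\zeta\})>0$ for all $\alpha\in J$. By (A2), $J$ is then a single point. This contradicts (1) and (A3).

(4) The map $\varphi$ sends $\widehat\C\setminus(\T\setminus G)$ into itself, so Montel's theorem applies.

(5) The iterates form a normal family on the connected set $\widehat\C\setminus J$. By Vitali's theorem they converge there to $w_0$. Since $\varphi(F)\subset F$, we have $w_0\in\T$.
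\end{proof}

\section{Representations induced by an inner function}

Let $X=X_\varphi$ be the closed span of $\{a\Gamma b:a,b\in A\}$ in $\cB(L^2)$. By (A1), it is a Hilbert bimodule over $A$ with inner product $\langle\xi,\eta\rangle=\xi^*\eta$. Its left action is injective because $a\Gamma1=a$. For $d<\infty$ it is the bimodule of \cite[Section 3]{H}.

\begin{lem}\label{lem:rankone}
Let $V\subset\T\setminus\Sigma$ be an open arc on which $\varphi$ is injective, and let $b\in C_c(V)$. Choose a real $g\in C_c(V)$ with $g^2=|\varphi'|$ on $\supp b$. Put $\xi=g\Gamma$ and $b'=b\circ(\varphi|_V)^{-1}\in C_c(\varphi(V))$. Then in $\cB(L^2)$,
\[
b=\xi b'\xi^*,\qquad \xi^*\xi\, b'=b' .
\]
In particular $\ell(b)=\theta_{\xi b',\xi}$.
\end{lem}

\begin{proof}
By a change of variables, $(\xi^*f)(\varphi(x))=g(x)f(x)/|\varphi'(x)|$ for $x\in V$, and $\xi^*f=0$ off $\varphi(V)$. Both identities follow.
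\end{proof}

In the rest of this section and in the next, $Y$ denotes either $\T$ or $J$. Put $X_Y=X/XC_0(\T\setminus Y)$, and let $\mathcal I_Y$ be the ideal of $\cO_X$ generated by $C_0(\T\setminus Y)$. Thus $X_\T=X$ and $\mathcal I_\T=0$.

\begin{prop}\label{prop:quot}
The space $X_Y$ is a Hilbert bimodule over $C(Y)$ with injective left action, and $\ell^{-1}(\cK(X_Y))=C_0(Y\setminus\Sigma)$. Moreover $\cO_X/\mathcal I_Y\cong\cO_{X_Y}$ canonically.
\end{prop}

\begin{proof}
For $\alpha\in Y$, the assignment $a\Gamma b\mapsto b(\alpha)a$ identifies the fiber of $X$ at $\alpha$ with $L^2(\mu_\alpha)$. The left action becomes multiplication. Since $\mu_\alpha$ is carried by $Y$, the left action on $X_Y$ factors through $C(Y)$. By (A3) and Lemma \ref{lem:J}(1), each $\zeta\in Y$ belongs to $\supp\mu_\alpha$ for some $\alpha\in Y$. So this action is injective.

If $\ell(a)\in\cK(X_Y)$, then multiplication by $a$ is compact on $L^2(\mu_\alpha)$ for $\alpha\in Y$. Hence $a$ vanishes at the accumulation points of $\supp\mu_\alpha$, that is, on $\Sigma$. The converse follows from Lemma \ref{lem:rankone} and a partition of unity.

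In particular, restriction maps $\ell^{-1}(\cK(X))$ onto $\ell^{-1}(\cK(X_Y))$. Therefore the covariant representations of $X_Y$ are precisely those of $X$ that vanish on $C_0(\T\setminus Y)$. This proves the last claim (compare \cite[Theorem 3.1]{FMR}).
\end{proof}

Let $\mathcal N=C^*(A,\Gamma)\subset\cB(L^2)$, and let $\pi:\TC_\varphi\to\OC_\varphi$ be the quotient map.

\begin{prop}\label{prop:rep}
There are surjective homomorphisms $\cO_X\to\mathcal N\to\OC_\varphi$ whose composition sends $a\in A$ to $\pi(T_a)$ and $\Gamma$ to $\pi(C_\varphi)$. The composition is injective on $A$.
\end{prop}

\begin{proof}
The inclusions of $A$ and $X$ in $\mathcal N$ form a covariant representation, by Lemma \ref{lem:rankone} and Proposition \ref{prop:quot}. This gives the first map.

Let $P$ be the projection onto $H^2$. The operator $\Gamma$ preserves both $H^2$ and the space of complex conjugates of $H^2$-functions, so $[P,\Gamma]$ has rank at most one. The same is true of $[P,z]$. Compression to $H^2$ is therefore multiplicative on $\mathcal N$ modulo $\cK$, and this gives the second map. Finally $\|\pi(T_a)\|=\|a\|$.
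\end{proof}

\section{Uniqueness and simplicity}

Call $\zeta\in\T$ \emph{free} if $\mu^{(j)}_\zeta(\{\zeta\})=0$ for all $j\ge1$. An analytic self-map of $\D$ other than the identity has at most countably many boundary fixed points with finite angular derivative; this follows from the inequalities of Cowen and Pommerenke \cite{CP}. By (A2), all but countably many points are free. Since $Y$ is perfect, the free points of $Y$ are dense in $Y$.

\begin{lem}\label{lem:free}
Let $\zeta$ be free, $j\ge1$, $\eta\in X^j$ and $\varepsilon>0$. There is a neighborhood $U$ of $\zeta$ such that $\|f\eta f\|<\varepsilon$ for all $f\in C_c(U)$ with $0\le f\le1$.
\end{lem}

\begin{proof}
The map $\cO_X\to\mathcal N$ is isometric on $X^j$, so we may compute in $\mathcal N$. There $X^j$ is the closed span of the operators $g\Gamma^j$ with
\begin{equation}\label{eq:g}
g=a_0\,(a_1\circ\varphi)\cdots(a_j\circ\varphi_j)\in L^\infty(\T),\qquad a_i\in A .
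\end{equation}
Since $g$ commutes with $f$, it suffices to treat $\eta=\Gamma^j$.

Choose a positive $f_0\in A$, equal to $1$ near $\zeta$, with $\int f_0\,d\mu_\zeta^{(j)}<\varepsilon^2$. By continuity there is a neighborhood $U$ of $\zeta$ on which $f_0=1$ and $A_\varphi^j(f_0)<\varepsilon^2$. For $f$ as in the statement we have $f^2\le f_0$. Hence
\[
\|f\Gamma^jf\|^2=\|f^2A_\varphi^j(f^2)\|<\varepsilon^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Let $b\in\cO_X$ be positive with $b\notin\mathcal I_Y$. Then there is $x\in\cO_X$ such that $x^*bx$ belongs to $A$ and does not vanish identically on $Y$.
\end{prop}

\begin{proof}
The quotient map $q:\cO_X\to\cO_{X_Y}$ intertwines the faithful expectations. So we may assume $\|q(E(b))\|=1$. Put $\varepsilon=1/4$. Choose a positive $T$ with $\|T-b\|<\varepsilon$ in the linear span of the spaces $X^iX^{l*}$, $0\le i,l\le p$, for some $p$. Write $T=\sum_{|j|\le p}T_j$, where $T_j$ collects the terms with $i-l=j$. Then $T_{-j}=T_j^*$, $T_0=E(T)\ge0$ and $\|q(T_0)\|>1-\varepsilon$.

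Apply Lemma \ref{lem:core} to $X_Y$ and lift the resulting vector. We obtain $\xi\in X^p$ with $\|\xi\|<1$ such that $a=\xi^*T_0\xi\in A$ exceeds $1-\varepsilon$ somewhere on $Y$. Pick a free point $\zeta\in Y$ with $a(\zeta)>1-\varepsilon$.

For $j\ge1$ we have $\xi^*T_j\xi\in X^j$. Lemma \ref{lem:free} gives $f\in A$ with $0\le f\le1$, $f(\zeta)=1$ and $\sum_{j\ne0}\|f\xi^*T_j\xi f\|<\varepsilon$. Therefore
\[
\|f\xi^*b\xi f-f^2a\|<2\varepsilon .
\]
By \cite[Lemma 2.2]{KR}, there is $y\in\cO_X$ with $y^*f\xi^*b\xi fy=(f^2a-2\varepsilon)_+$. This function is positive at $\zeta$. Take $x=\xi fy$.
\end{proof}

Let $\cJ_\varphi$ be the ideal of $\OC_\varphi$ generated by $\{\pi(T_a):a\in C_0(F)\}$. Put $\cM_\varphi=\pi^{-1}(\cJ_\varphi)$ and
\[
\cQ_\varphi=\OC_\varphi/\cJ_\varphi=\TC_\varphi/\cM_\varphi .
\]

\begin{thm}\label{thm:struct}
\begin{enumerate}
\item The maps $\cO_X\to\mathcal N\to\OC_\varphi$ are isomorphisms.
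\item For each $b\in\TC_\varphi\setminus\cM_\varphi$ there is $x\in\TC_\varphi$ such that $bx$ is an isometry.
\item The ideal $\cJ_\varphi$ is the largest proper ideal of $\OC_\varphi$, and $\cQ_\varphi$ is a Kirchberg algebra satisfying the UCT. In particular, $\OC_\varphi$ is simple if and only if $J=\T$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{prop:key} with $Y=\T$, each nonzero ideal of $\cO_X$ meets $A$ nontrivially. Now apply Proposition \ref{prop:rep}. From here on we identify the three algebras, so that $\cJ_\varphi=\mathcal I_J$.

(2) Proposition \ref{prop:key} with $Y=J$ gives $x_1$ such that $c=x_1^*\pi(b^*b)x_1$ lies in $A$ and $c|_J\ne0$. By Lemma \ref{lem:J}(2), $\Gamma^{*n}c\,\Gamma^n=A_\varphi^n(c)$ is invertible for some $n$. Hence there is $x_2\in\TC_\varphi$ with $x_2^*b^*bx_2=1+K$, where $K$ is compact. Since $\|T_z^{*N}KT_z^N\|\to0$, the operator $y=T_z^{*N}(1+K)T_z^N$ is invertible for large $N$. Take $x=x_2T_z^Ny^{-1/2}$.

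(3) By Proposition \ref{prop:quot}, $\cQ_\varphi\cong\cO_{X_J}$. So $\cQ_\varphi$ is separable and nuclear, satisfies the UCT, and contains the infinite-dimensional algebra $C(J)$. By (2), it is simple and purely infinite, and no proper ideal of $\OC_\varphi$ contains an element outside $\cJ_\varphi$. Finally, $\cJ_\varphi=0$ if and only if $F=\emptyset$.
\end{proof}

Following \cite{EK}, an extension $0\to B\to\mathcal E\to Q\to0$ is \emph{purely large} if, for each $b\in\mathcal E\setminus B$, the algebra $\overline{bBb^*}$ contains a stable subalgebra which is full in $B$. Every essential extension by $\cK$ has this property.

\begin{cor}\label{cor:large}
The algebras $\cM_\varphi$ and $\cJ_\varphi$ are stable, and the extension $0\to\cM_\varphi\to\TC_\varphi\to\cQ_\varphi\to0$ is purely large.
\end{cor}

\begin{proof}
By a theorem of Hjelmborg and R\o rdam \cite{HR}, a separable $C^*$-algebra is stable provided that, for all positive $a,e$ with $ea=a$, there is $w$ with $w^*w=a$ and $aww^*=0$. Given such $a,e\in\cM_\varphi$, choose an isometry $v=(1-e)x$ by Theorem \ref{thm:struct}(2). Then $av=0$, and $w=va^{1/2}$ works. So $\cM_\varphi$ and its quotient $\cJ_\varphi$ are stable.

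If $b\notin\cM_\varphi$ and $v=bx$ is an isometry, then $v\cM_\varphi v^*\subset b\cM_\varphi b^*$ is stable and full in $\cM_\varphi$.
\end{proof}

\section{The largest ideal and the $K$-groups}

The next theorem completes the proof of Theorem \ref{thm:A}. For $d<\infty$ it is due to Hamada \cite[Theorem 5.3]{H}.

\begin{thm}\label{thm:K}
The group $K_1(\OC_\varphi)$ is infinite cyclic with generator $[z]$. There is a split exact sequence
\[
0\to\Z_{d-1}\to K_0(\OC_\varphi)\xrightarrow{\ \partial\ }K_1(C_0(\T\setminus\Sigma))=\Z^{(k)}\to0,
\]
in which $1\in\Z_{d-1}$ is sent to $[1]$. Moreover $K_1(\TC_\varphi)=0$, and $\pi_*:K_0(\TC_\varphi)\to K_0(\OC_\varphi)$ is an isomorphism.
\end{thm}

\begin{proof}
We use \eqref{eq:six} with $B=A$ and $B_0=C_0(\T\setminus\Sigma)$. The group $K_1(B_0)$ has one basis element for each component of $\T\setminus\Sigma$. It is represented by a unitary $1+b$ of winding number one, with $b$ as in Lemma \ref{lem:rankone}. By that lemma and \eqref{eq:xy}, we have in $K_1(\cT_X)$
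\begin{equation}\label{eq:zero}
(\ell_0)_*[1+b]=[1+b]-[1+\xi b'\xi^*]=[1+b]-[1+b']=0 .
\end{equation}
The last equality holds because $\varphi$ preserves orientation.

If $d=\infty$, then $\T\setminus\Sigma$ is a disjoint union of open arcs, so $K_0(B_0)=0$. If $d<\infty$, then $B_0=A$ and $X$ has an orthonormal basis with $d$ elements \cite[Proposition 3.3]{H}. In that case $(\ell_0)_*$ is multiplication by $1-d$ on $K_0(A)=\Z$. In both cases \eqref{eq:six} gives the assertions about $\OC_\varphi$.

The index map $K_1(\OC_\varphi)\to K_0(\cK)=\Z$ sends $[z]$ to $-1$, so it is an isomorphism. The assertions about $\TC_\varphi$ follow.
\end{proof}

For the rest of this section we assume $F\ne\emptyset$. The map $\varphi$ sends each component of $F$ into a component of $F$. It does so injectively, being a local homeomorphism between intervals.

We form the direct limit $N=\varinjlim(F,\varphi)$, a boundary analogue of Cowen's model \cite{Co}. Its points are classes $[x,i]$ with $x\in F$ and $i\ge0$, subject to $[x,i]=[\varphi(x),i+1]$. Let $V$ be a component of $F$, and let $V_n$ be the component containing $\varphi_n(V)$. The intervals $[V_n,i+n]$ increase with $n$, and their union is a line. Two such lines either coincide or are disjoint. Thus $N$ is a countable disjoint union of smooth oriented lines.

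Put $h(x)=[x,0]$ and $\tau[x,i]=[\varphi(x),i]$. Then $h:F\to N$ is a local diffeomorphism which is injective on components, and $\tau$ is a diffeomorphism of $N$. Both preserve orientation. We have $h\circ\varphi=\tau\circ h$ and $N=\bigcup_i\tau^{-i}h(F)$. Also, for $m,l\ge0$,
\begin{equation}\label{eq:orbit}
\tau^mh(x)=\tau^lh(y)\iff\varphi_{m+n}(x)=\varphi_{l+n}(y)\ \text{ for some }n\ge0 .
\end{equation}
Consequently $\Lambda_\varphi\cong N/\tau$.

Let $\Lambda_0$ denote the non-Hausdorff quotient of $\R$ by $t\sim2t$. Let $\nu$ be the number of components $V$ of $F$ with $\varphi(V)\subset V$.

\begin{lem}\label{lem:N}
We have $\nu\le1$. Exactly $\nu$ components of $N$ are periodic under $\tau$, and a periodic component is invariant.
\begin{enumerate}
\item If $w_0\in F$, then $\nu=1$, the system $(N,\tau)$ is conjugate to $(\R,t\mapsto t/2)$, and $\Lambda_\varphi\cong\Lambda_0$.
\item If $w_0\notin F$, then $\tau$ has no periodic points, and $\Lambda_\varphi$ is a disjoint union of $\nu$ circles and at most countably many lines.
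\item If $w_0\notin F\cup\Sigma$, then $N$ is connected and $\Lambda_\varphi$ is a circle.
\end{enumerate}
\end{lem}

\begin{proof}
A component of $N$ with period $m$ comes from a component $V$ of $F$ with $\varphi_m(V)\subset V$. By Lemma \ref{lem:J}(5), $w_0\in\overline V$. Since $J$ has no isolated points, at most one component of $F$ has $w_0$ in its closure. The component containing $\varphi(V)$ is also mapped into itself by $\varphi_m$, so it equals $V$. This proves the first two sentences.

(1) Here $w_0$ is fixed, and all $\tau$-orbits converge to $h(w_0)$. So $N$ is a single line, and $\tau$ is an increasing homeomorphism with a globally attracting fixed point.

(2) A periodic point of $\tau$ yields a periodic point of $\varphi$ in $F$, which would have to be $w_0$. Hence $\tau$ is conjugate to a translation on the invariant line, if there is one. Each infinite orbit of components contributes a line to $N/\tau$.

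(3) Here $\varphi$ is analytic at its fixed point $w_0$. Near $w_0$ it preserves the two sides of $w_0$ in $\T$ and has no other fixed point. An orbit in $F$ tends to $w_0$ without meeting it. So it eventually stays on one side, where $\varphi$ moves points towards $w_0$. The open arc between $w_0$ and a late point of the orbit is mapped into itself, and it lies in $F$ by Lemma \ref{lem:J}(4). Thus every orbit enters the invariant component of $F$.
\end{proof}

\begin{prop}\label{prop:Morita}
The ideal $\cJ_\varphi$ is Morita equivalent to $\cB_\varphi=C_0(N)\rtimes_\tau\Z$. We have $K_0(\cJ_\varphi)\cong\Z^\nu$. The group $K_1(\cB_\varphi)\cong K_1(\cJ_\varphi)$ is free, with one basis element for each $\tau$-orbit of components of $N$. This element is represented by a unitary of winding number one on any component in the orbit, and its image in $K_1(\OC_\varphi)$ is $[z]$.
\end{prop}

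\begin{proof}
Fix a smooth positive density on $N$, and take Jacobians with respect to it. Define a unitary $u$ on $L^2(N)$, and bounded operators $W_f:L^2(N)\to L^2(\T)$ for $f\in C_c(F)$, by
\[
u\xi=|\tau'|^{1/2}\,\xi\circ\tau,\qquad W_f\xi=f\,|h'|^{1/2}\,\xi\circ h .
\]
By Lemma \ref{lem:N}, $\tau$ has at most one periodic point. So the action is topologically free, and the closed span of the spaces $C_0(N)u^j$ is a faithful copy of $\cB_\varphi$ \cite{AS}.

Let $\mathcal Y$ be the closed span of the operators $W_fu^j$. We have $W_fa=W_{f(a\circ h)}$ for $a\in C_0(N)$. Also $W_f^*W_g$ is multiplication by the function $t\mapsto\sum_{h(x)=t}\overline{f(x)}g(x)$, which lies in $C_c(N)$. Since the translates of $h(F)$ cover $N$, the space $\mathcal Y$ is a full Hilbert $\cB_\varphi$-module.

Let $\mathcal D$ be the hereditary subalgebra of $\mathcal N$ generated by $C_0(F)$. It is full in $\cJ_\varphi$. We claim that $\mathcal D$ is the closed span of $\mathcal Y\mathcal Y^*$, which will prove the Morita equivalence.

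The functions \eqref{eq:g} are continuous on $F$. Hence $\mathcal D$ is the closed span of the operators
\[
D_{m,l}=f|\varphi_m'|^{1/2}\,\Gamma^m\Gamma^{*l}\,|\varphi_l'|^{1/2}\,\overline g ,
\]
where $m,l\ge0$, $f\in C_c(V)$, $g\in C_c(V')$, and $V,V'$ are components of $F$. By a change of variables, both $D_{m,l}$ and $W_fu^{m-l}W_g^*$ have the form
\[
\xi\longmapsto f\cdot(\overline g\circ\gamma)\cdot|\gamma'|^{1/2}\cdot\xi\circ\gamma ,
\]
extended by zero outside the domain of a partial diffeomorphism $\gamma$ from $V$ to $V'$. The point $y=\gamma(x)$ is defined by $\varphi_l(y)=\varphi_m(x)$ for the first operator, and by $\tau^lh(y)=\tau^mh(x)$ for the second.

If $\varphi_m(V)$ and $\varphi_l(V')$ lie in different components of $F$, then $D_{m,l}=0$. If they lie in the same component, then the two conditions on $y$ are equivalent, by \eqref{eq:orbit} and the injectivity of $\varphi$ on components. In that case $D_{m,l}=W_fu^{m-l}W_g^*$. Conversely, if $W_fu^jW_g^*\ne0$, then \eqref{eq:orbit} provides $m,l$ with $m-l=j$ for which the second case occurs. This proves the claim.

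Since $K_0(C_0(N))=0$, the Pimsner-Voiculescu sequence identifies $K_0(\cB_\varphi)$ and $K_1(\cB_\varphi)$ with the kernel and cokernel of $1-\tau_*$ on $K_1(C_0(N))$. The latter group is free on the components of $N$, and $\tau_*$ permutes this basis. Lemma \ref{lem:N} now gives the stated groups.

Every orbit of components meets $h(V)$ for some component $V$ of $F$. Let $1+b$ be a unitary of winding number one with $b\in C_c(V)$, and put $b'=b\circ(h|_V)^{-1}$. If $f\in C_c(V)$ equals $1$ on $\supp b$, then $b=W_fb'W_f^*$ and $W_f^*W_fb'=b'$. By \eqref{eq:xy} in the linking algebra, $[1+b']\in K_1(\cB_\varphi)$ corresponds to $[1+b]\in K_1(\cJ_\varphi)$. The image of this class in $K_1(\OC_\varphi)$ is $[z]$.
\end{proof}

\begin{prop}\label{prop:KQ}
The group $K_0(\cM_\varphi)\cong\Z^\nu$ embeds as a direct summand of $K_0(\TC_\varphi)$, and $K_1(\cM_\varphi)$ is free. Moreover $K_1(\cQ_\varphi)=0$ and
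\[
K_0(\cQ_\varphi)\cong\Z_{d-1}\oplus\Z^{(k-\nu)}\oplus K_1(\cM_\varphi).
\]
Here $[1]$ corresponds to $(1,0,0)$, and the boundary map $K_0(\cQ_\varphi)\to K_1(\cM_\varphi)$ is the last projection. If $d<\infty$, then $k=\nu=1$ and $K_1(\cM_\varphi)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:Morita}, the index map $K_1(\cJ_\varphi)\to K_0(\cK)=\Z$ sends each basis element to $-1$. So it is onto. Hence $K_0(\cM_\varphi)\cong K_0(\cJ_\varphi)$, and $K_1(\cM_\varphi)$ is the kernel of the index map, which is free. If $d<\infty$, then $N$ is connected by Lemma \ref{lem:N}(1) and (3). In that case the kernel is zero and $\nu=1$.

Suppose that $\nu=1$, and let $V$ be the invariant component of $F$. The closed span $Z$ of $C_c(V)\Gamma$ is a Hilbert bimodule over $C_0(V)$. By Lemma \ref{lem:rankone}, its left action is injective and by compact operators. The formula $\ell(b)=\theta_{\xi b',\xi}$, for $b\in C_c(V)$, holds both in $Z$ and in $X$. Thus the natural map $\cT_Z\to\cT_X$ intertwines the two maps $\ell_0$, and it induces a morphism between the sequences \eqref{eq:six}. The induced map $\cO_Z\to\cO_X$ takes values in $\cJ_\varphi$.

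The computation \eqref{eq:zero} is also valid in $\cT_Z$. So $\partial:K_0(\cO_Z)\to K_1(C_0(V))=\Z$ is onto. By naturality, some element of $K_0(\cJ_\varphi)\cong\Z$ has an image $y\in K_0(\OC_\varphi)$ for which $\partial y$ is a basis element of $\Z^{(k)}$. This element must generate $K_0(\cJ_\varphi)$.

For either value of $\nu$, Theorem \ref{thm:K} now gives
\[
K_0(\TC_\varphi)\cong\Z_{d-1}\oplus\Z^{(k-\nu)}\oplus K_0(\cM_\varphi),
\]
with $[1]$ generating the first summand. Since $K_1(\TC_\varphi)=0$, the six-term sequence of $\cM_\varphi\subset\TC_\varphi$ yields $K_1(\cQ_\varphi)=0$ and an exact sequence
\[
0\to\Z_{d-1}\oplus\Z^{(k-\nu)}\to K_0(\cQ_\varphi)\to K_1(\cM_\varphi)\to0 .
\]
This sequence splits because its last term is free.
\end{proof}

\section{Classification}

We use the Kirchberg-Phillips theorem \cite{Ki,Ph} in the following form: a $KK$-equivalence between unital Kirchberg algebras which preserves $[1]$ is induced by an isomorphism. For $Q$ satisfying the UCT \cite{RS}, there is a natural exact sequence
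\[
0\to\Ext(K_*(Q),K_*(B))\to KK^1(Q,B)\to\mathrm{Hom}(K_*(Q),K_{*+1}(B))\to0,
\]
and a similar one for $KK^0$. The class of an extension is sent to its boundary maps. When these vanish, the class is given by the resulting short exact sequences of $K$-groups \cite[Section 23]{Bl}.

The following lemma belongs to the theory of unital extensions developed in \cite{GR}. We give a direct proof of the cases we need.

\begin{lem}\label{lem:ext}
Let $B$ be separable and stable. Let $Q$ be unital, separable and nuclear, and satisfy the UCT. Let $0\to B\to\mathcal E_i\to Q\to0$, $i=1,2$, be unital purely large extensions with the same class in $KK^1(Q,B)$. Assume one of the following.
\begin{enumerate}
\item[(a)] Each element of $K_0(B)$ is the index, in the first extension, of a unitary of $Q$.
\item[(b)] The class $[1_Q]$ generates an infinite cyclic direct summand of $K_0(Q)$.
\item[(c)] Both classes $[1_{\mathcal E_i}]$ have finite order, and $K_0(B)$ is torsion free and injects into $K_0(\mathcal E_2)$.
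\end{enumerate}
Then $\mathcal E_1\cong\mathcal E_2$. In cases \textup{(b)} and \textup{(c)} the isomorphism can be chosen to induce the identity on $Q$.
\end{lem}

\begin{proof}
Let $\beta_i:Q\to M(B)/B$ be the Busby maps. Write $\sim$ for conjugacy by a unitary of $M(B)$. We use the same letter for a homomorphism into $M(B)$ and for the trivial extension it defines. By \cite[Theorem 6]{EK}, pure largeness and nuclearity imply that $\beta_i\sim\beta_i\oplus\sigma$ for every unital homomorphism $\sigma:Q\to M(B)$.

Equality of the classes means that $\beta_1\oplus\sigma_1\sim\beta_2\oplus\sigma_2$ for some homomorphisms $\sigma_i:Q\to M(B)$. After adding a unital homomorphism to both sides, Kasparov's stabilization theorem shows that each $\sigma_i(1)$ is equivalent to $1$. Compress to the ranges of the units and use absorption. This gives a unitary $u\in M(B)/B$ with $\beta_2=\Ad u\circ\beta_1$.

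Let $\ind u\in K_0(B)\cong K_1(M(B)/B)$ be its index. If $\ind u=0$, then some $u\oplus1_n$ lifts to a unitary, and absorption gives $\beta_1\sim\beta_2$. This yields an isomorphism $\mathcal E_1\to\mathcal E_2$ inducing the identity on $Q$. We reduce each case to this one.

(a) Choose a unitary $v\in Q$ with $\ind(u\beta_1(v))=0$. Replace $u$ by $u\beta_1(v)$ and $\beta_1$ by $\beta_1\circ\Ad v^*$. This does not change the algebra $\mathcal E_1$.

(b) By the UCT there is $x\in KK(Q,B)$ with $x_*[1_Q]=-\ind u$. Represent $x$ by a Kasparov module with unital action on standard Hilbert modules. This provides unital homomorphisms $\sigma_1,\sigma_2:Q\to M(B)$ and a unitary $w\in M(B)/B$ of index $x_*[1_Q]$ which conjugates $\sigma_1$ to $\sigma_2$ modulo $B$. Then $u\oplus w$ has index zero and conjugates $\beta_1\oplus\sigma_1\sim\beta_1$ to $\beta_2\oplus\sigma_2\sim\beta_2$.

(c) Let $\widetilde{\mathcal E}_i\subset M_2(M(B))$ be the preimage of $\beta_i(Q)\oplus0$. By the five lemma, the corner embedding $\mathcal E_i\to\widetilde{\mathcal E}_i$ induces an isomorphism in $K$-theory. A unitary lift $U$ of $u\oplus u^*$ conjugates $\widetilde{\mathcal E}_1$ onto $\widetilde{\mathcal E}_2$. The image of $\ind u$ in $K_0(\widetilde{\mathcal E}_2)$ is $[U(1\oplus0)U^*]-[1\oplus0]$, a difference of two elements of finite order. Hence $\ind u=0$.
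\end{proof}

\begin{lem}\label{lem:M}
If $\Lambda_\varphi$ and $\Lambda_\psi$ are homeomorphic and nonempty, then $\cM_\varphi\cong\cM_\psi$.
\end{lem}

\begin{proof}
The algebra $\cB_\varphi$ is a direct sum over the $\tau$-orbits of components of $N$. By Lemma \ref{lem:N}, the restriction of $\tau$ to such an orbit is conjugate, by an orientation-preserving homeomorphism, to one of the following:
\begin{itemize}
\item the shift on $\R\times\Z$;
\item $t\mapsto t+1$ or $t\mapsto t-1$ on $\R$;
\item $t\mapsto t/2$ on $\R$.
\end{itemize}
The two translations have crossed products which are isomorphic by a map fixing $C_0(\R)$. The space $\Lambda_\varphi$ determines the number of summands of each kind. Hence there is an isomorphism $\cB_\varphi\to\cB_\psi$ which matches the bases of $K_1$ in Proposition \ref{prop:Morita}.

We obtain a Morita equivalence between the separable stable algebras $\cJ_\varphi$ and $\cJ_\psi$. By \cite{BGR} it is implemented by an isomorphism. This isomorphism intertwines the index maps to $K_0(\cK)$, since these take the value $-1$ on all basis elements.

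Thus $\cM_\varphi+\C1$ and $\cM_\psi+\C1$ are unital essential extensions of the unitization $Q$ of $\cJ_\varphi$ by $\cK$, with the same boundary maps. The algebra $Q$ is nuclear, satisfies the UCT and has free $K$-groups. So the two extensions have the same class. Lemma \ref{lem:ext}(b) gives an isomorphism inducing the identity on $Q$, and it carries $\cM_\varphi$ onto $\cM_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1)$\Rightarrow$(2). The ideal $\cK$ is the smallest nonzero ideal of $\TC_\varphi$.

(2)$\Rightarrow$(3). By Theorem \ref{thm:K}, the order of $[1]$ is $d-1$, and the rank of $K_0(\OC_\varphi)/\Z[1]$ is $k$. An isomorphism also preserves the largest proper ideal $\cJ_\varphi$, which is zero exactly when $\Lambda_\varphi=\emptyset$.

In case (2) of Lemma \ref{lem:N}, the action of $\Z$ on $N$ is free and proper. So the primitive ideal space of $\cJ_\varphi$ is the Hausdorff space $N/\tau\cong\Lambda_\varphi$. In case (1), the closure of a nonzero orbit contains the fixed point. The primitive ideal induced from that orbit is therefore not maximal, so the primitive ideal space is not Hausdorff. Here $\Lambda_\varphi\cong\Lambda_0$. Thus $\cJ_\varphi$ determines $\Lambda_\varphi$ in all cases.

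(3)$\Rightarrow$(1). Suppose first that the orbit spaces are empty. Then $\OC_\varphi$ and $\OC_\psi$ are Kirchberg algebras. Let $x_\varphi\in KK^1(\OC_\varphi,\C)$ and $x_\psi\in KK^1(\OC_\psi,\C)$ be the classes of the extensions $\TC_\varphi$ and $\TC_\psi$. By Theorem \ref{thm:K} and the UCT, there is a $KK$-equivalence $\kappa$ from $\OC_\varphi$ to $\OC_\psi$ which preserves $[1]$ and $[z]$. The difference $x_\varphi-\kappa\otimes x_\psi$ induces zero on $K$-theory, so it lies in $\Ext(K_0(\OC_\varphi),\Z)$.

Since $x_\psi$ induces an isomorphism $K_1(\OC_\psi)\to\Z$, naturality of the UCT shows that the product with $x_\psi$ maps
\[
\Ext(K_0(\OC_\varphi),K_1(\OC_\psi))\subset KK(\OC_\varphi,\OC_\psi)
\]
onto $\Ext(K_0(\OC_\varphi),\Z)$. Adding a suitable element of this subgroup to $\kappa$, we may assume that $\kappa\otimes x_\psi=x_\varphi$. This does not change the maps on $K$-theory, so $\kappa$ remains a $KK$-equivalence preserving $[1]$. It is therefore induced by an isomorphism. After identifying the quotients by this isomorphism, Lemma \ref{lem:ext}(a) applies with the unitaries $z^n$, $n\in\Z$.

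Now suppose that the orbit spaces are nonempty. By Lemma \ref{lem:M}, we may identify $\cM_\varphi$ and $\cM_\psi$ with one algebra $B$. The number $\nu$ is the rank of $K_0(B)$, so it is the same for $\varphi$ and $\psi$. By Proposition \ref{prop:KQ} and the Kirchberg-Phillips theorem, we may identify $\cQ_\varphi$ and $\cQ_\psi$ with one algebra $Q$ in such a way that the boundary maps agree. Both extensions of $Q$ by $B$ are purely large, by Corollary \ref{cor:large}.

If $d=\infty$, then $K_*(Q)$ is free, so the two classes in $KK^1(Q,B)$ agree. Condition (b) of Lemma \ref{lem:ext} holds by Proposition \ref{prop:KQ}.

If $d<\infty$, then $K_1(Q)=K_1(B)=0$ and both sequences of $K_0$-groups split, again by Proposition \ref{prop:KQ}. So both classes are zero. The units have order $d-1$ and $K_0(B)\cong\Z$ injects, so condition (c) holds.

In either case $\TC_\varphi\cong\TC_\psi$.
\end{proof}

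We finally determine the range of the invariant.

\begin{prop}\label{prop:range}
The triples $(d,k,\Lambda)$ which occur for inner functions of degree at least two are exactly the following.
\begin{enumerate}
\item $2\le d<\infty$, $k=1$, and $\Lambda$ is empty, a circle or $\Lambda_0$.
\item $d=\infty$, $k=0$, and $\Lambda$ is empty.
\item $d=\infty$, $1\le k\le\infty$, and $\Lambda$ is either $\Lambda_0$ or a possibly empty disjoint union of at most one circle and at most countably many lines.
\end{enumerate}
\end{prop}

\begin{proof}
No other triple occurs, by Lemma \ref{lem:N} and the inclusion $\Sigma\subset J$. If $\varphi(0)=0$, then $\Lambda=\emptyset$ by Lemma \ref{lem:J}(5). Blaschke products vanishing at $0$ realize every finite degree and every closed set $\Sigma$. This settles the case $\Lambda=\emptyset$.

For the other cases we pass to the upper half-plane. Let $T\subset\R$ be countable, and put
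\[
\rho(z)=\sum_{t\in T}\frac{c_t}{t-z},\qquad c_t>0,\quad\sum_{t\in T}c_t\le1 .
\]
The functions $2z+\rho(z)$ and $z+1+\rho(z)$ are inner of degree $|T|+1$. Their singular set is the set of accumulation points of $T$ in $\R\cup\{\infty\}$.

Bounded sets $T$ realize every pair $(d,k)$ in (1) and (3). For bounded $T$, the first function has an attracting fixed point at $\infty$, so $\Lambda\cong\Lambda_0$. The second maps a half-line $(r,\infty)$ into itself, with orbits tending to $\infty$. It is analytic at $\infty$ with multiplier one, so $\infty\notin F$ by Lemma \ref{lem:J}(5). Hence $\Lambda$ is a circle by Lemma \ref{lem:N}(3).

It remains to realize the spaces in (3) which contain a line. Since $(\R\setminus\{0\})/(t\sim2t)$ consists of two circles, each such space has the form $(\R\setminus C)/(t\sim2t)$, where $C=2C$ is closed and unbounded. Note that $0\in C$. Let $T=T_0\cup T_1$, where $T_1$ consists of one point from each nonempty set $C\cap[m,m+1)$, $m\in\Z$, and $T_0\subset[-1,1]$ is countable. Each of $T$ and $C$ lies within distance one of the other.

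Take $\varphi(z)=2z+\rho(z)$. Its singular set consists of $\infty$ and the accumulation points of $T_0$. So $T_0$ can be chosen to give any $k\ge1$.

Put $G=\{x\in\R:\dist(x,C)>2\}$. On $G$ we have $|\varphi(x)-2x|\le1$, and therefore
\[
\dist(\varphi(x),C)-1\ge2(\dist(x,C)-1).
\]
Thus $\varphi(G)\subset G$, and $G\subset F$ by Lemma \ref{lem:J}(4). Conversely, $F\subset\R\setminus\overline T$ and $\varphi'\ge2$ on $F$. For $x\in F$, the set $F$ therefore contains intervals centered at $\varphi_n(x)$ whose lengths tend to infinity. So every orbit in $F$ enters $G$.

The limit $H=\lim2^{-n}\varphi_n$ exists uniformly on $G$. It satisfies $H\circ\varphi=2H$ and $|H(x)-x|\le1$, and it is strictly increasing on each component of $G$. Hence $H$ is continuous and open, and
\[
\{s:\dist(s,C)>3\}\subset H(G)\subset\R\setminus C .
\]
If $H(x)=H(y)$, then $|\varphi_n(x)-\varphi_n(y)|\le2$ for all $n$, while $\dist(\varphi_n(x),C)\to\infty$. For large $n$ the points $\varphi_n(x)$ and $\varphi_n(y)$ lie in the same component of $G$, and so they are equal. It follows that $H$ induces a homeomorphism $\Lambda_\varphi\to(\R\setminus C)/(t\sim2t)$.
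\end{proof}

\begin{cor}
Finite Blaschke products of a fixed degree $d\ge2$ give exactly three isomorphism classes of algebras $\TC_R$, and exactly three of algebras $\OC_R$. They correspond to the following cases:
\begin{enumerate}
\item $J_R=\T$;
\item $R$ has an attracting fixed point on $\T$;
\item $J_R\ne\T$ and $R$ has a parabolic fixed point on $\T$.
\end{enumerate}
In the last two cases $\cQ_R$ is the Cuntz algebra $\cO_d$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:N}, the three cases correspond to $\Lambda_R$ being empty, $\Lambda_0$ and a circle. Apply Theorem \ref{thm:B} and Proposition \ref{prop:range}. The last statement follows from Proposition \ref{prop:KQ} and the Kirchberg-Phillips theorem. In case (2) it was proved in \cite[Proposition 5.8]{H}.
\end{proof}

We return to the functions of the introduction.

\begin{ex}
The point $1$ is an attracting fixed point of $R$. It is a parabolic fixed point of $\widetilde R$, and $J_{\widetilde R}\ne\T$ \cite[Section 5]{H}. Hence $\OC_R$ and $\OC_{\widetilde R}$ are not isomorphic, although they have the same $K$-groups and the same simple quotient $\cO_2$.
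\end{ex}

\begin{ex}
The function $S$ has a fixed point in $(0,1)$, and $\Sigma_S=\{1\}$. So $\OC_S$ is the Kirchberg algebra with $(K_0,[1],K_1)\cong(\Z^2,(1,0),\Z)$. The inner function $S(z^n)$ also has a fixed point in $(0,1)$, and it has $n$ singular points. These functions give pairwise non-isomorphic simple algebras for $n=1,2,\dots$. Thus the degree is no longer a complete invariant of the simple algebras when it is infinite.
\end{ex}

\begin{ex}
Let $\varphi$ correspond to $2z+\tan z$ on the upper half-plane. Its Denjoy-Wolff point lies on $\T$ and has angular derivative $1/2$. For a finite Blaschke product this would rule out simplicity. Here, however, every interval has an iterate containing a pole of $\tan z$, because the derivative on the real line is at least two. Hence $J_\varphi=\T$ and $\OC_\varphi$ is simple. Since $k(\varphi)=1$, we obtain $\TC_\varphi\cong\TC_S$.
\end{ex}

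\end{document}
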